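\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\NID}{\mathrm{(NID)}}
\newcommand{\NLD}{\mathrm{(NLD)}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\lam}{\lambda}
\newcommand{\pa}{\partial}

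\begin{document}
\title{The sharp cut-by-curves criterion for the log extendability of overconvergent isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shiho proved that, over an uncountable field, the $\Sigma$-unipotence of the monodromy of an overconvergent isocrystal can be tested on curves if $\Sigma$ has non-Liouville differences. We prove that over any field one curve of general direction for each boundary component is enough. On a projective variety, a single curve serves for all isocrystals of bounded rank and ramification. We also prove that the non-Liouville hypothesis is necessary: for every field and every set of exponents violating it, the criterion fails, both for unipotence and for log extendability.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a complete discretely valued field $K$ of characteristic $0$ whose residue field $k$ has characteristic $p>0$. Let $\ol X$ be a smooth connected $k$-variety, let $Z=\bigcup_{i=1}^rZ_i$ be a simple normal crossing divisor on it, and put $X=\ol X-Z$. For $\Sigma=\prod_i\Sigma_i\subseteq\Z_p^r$, Shiho \cite{sigma} defined what it means for an overconvergent isocrystal $\cE$ on $(X,\ol X)/K$ to have $\Sigma$-unipotent monodromy. Suppose that no two elements of the same $\Sigma_i$ differ by a non-zero integer (condition $\NID$) or by a $p$-adic Liouville number (condition $\NLD$). He showed that the property is then equivalent to the existence of a log convergent extension of $\cE$ with exponents in $\Sigma$. In \cite[Theorem 0.1]{cc} he proved that it can be tested on curves if, in addition, $k$ is uncountable. Our aim is to decide which of these hypotheses are needed, and how many curves.

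By a \emph{transversal curve} we mean a smooth locally closed curve $\iota:\ol C\hookrightarrow\ol X$ such that $\ol C\times_{\ol X}Z$ is \'etale over $k$. These are the curves used in \cite{cc}. Write $\iota^*\Sigma$ for the family which assigns $\Sigma_i$ to each point of $\ol C\cap Z_i$. Put $Z_i^\circ=Z_i-\bigcup_{j\ne i}Z_j$, and let $T_i\to Z_i^\circ$ be the bundle of lines in the tangent bundle of $\ol X$ which are not tangent to $Z_i$. A transversal curve has a direction in $T_i$ at each of its points on $Z_i$.

\begin{thm}\label{main1}
Let $k$ be arbitrary and let $\cE$ be an overconvergent isocrystal on $(X,\ol X)/K$. There are dense open subsets $W_i\subseteq T_i$, depending only on $\cE$, such that the following are equivalent for every $\Sigma$ satisfying $\NLD$.
\begin{enumerate}
\item $\cE$ has $\Sigma$-unipotent monodromy.
\item For every transversal curve $\iota$, the isocrystal $\iota^*\cE$ has $\iota^*\Sigma$-unipotent monodromy.
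\item For each $i$ there are one transversal curve $\iota:\ol C\hookrightarrow\ol X$ and one point $P\in\ol C\cap Z_i$, with direction in $W_i$, such that $\iota^*\cE$ has $\Sigma_i$-unipotent monodromy at $P$.
\end{enumerate}
\end{thm}

On a projective variety the curve can be chosen before the isocrystal. Let $\br_i(\cE)$ be the supremum of the highest ramification breaks of the $\iota^*\cE$ at points of $Z_i$, where $\iota$ runs through the transversal curves. We will see that it is finite.

\begin{thm}\label{main2}
Let $k$ be arbitrary, let $\ol X$ be projective, and fix $\mu\ge1$ and $b\ge0$. There is a transversal curve $\iota:\ol C\hookrightarrow\ol X$, a complete intersection of hypersurface sections, with the following property. For every $\cE$ of rank $\le\mu$ with all $\br_i(\cE)\le b$, and every $\Sigma$ satisfying $\NLD$, the isocrystal $\cE$ has $\Sigma$-unipotent monodromy if and only if $\iota^*\cE$ has $\iota^*\Sigma$-unipotent monodromy.
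\end{thm}

If $\Sigma$ also satisfies $\NID$, both theorems are criteria for log extendability, by \cite{sigma}. One would like to drop $\NLD$ as well. This is impossible over any field, uncountable or not.

\begin{thm}\label{main3}
Let $k$ be arbitrary.
\begin{enumerate}
\item Let $\Sigma\subseteq\Z_p$ be any subset which does not satisfy $\NLD$. There is an overconvergent isocrystal $\cE$ of rank $2$ on $(\Af^1\times\Gm,\Af^2)/K$ with the following properties. For every transversal curve $\iota$, the isocrystal $\iota^*\cE$ has $\iota^*\Sigma$-unipotent monodromy and a log convergent extension with exponents in $\iota^*\Sigma$. But $\cE$ does not have $\Z_p$-unipotent monodromy, and it has no log convergent extension, whatever the exponents.
\item The implication $(2)\Rightarrow(1)$ of Theorem \ref{main1} also fails on the projective surface $\ol X=\Pj^1\times\Pj^1$, for $X=(\Pj^1-\{0,1,\infty\})\times\Gm$ and $\Sigma=\Z_p^5$.
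\end{enumerate}
\end{thm}

Thus, for a given field and a given set of exponents, the cut-by-curves criterion holds on all varieties if and only if the set satisfies $\NLD$. We do not decide whether the criterion for log extendability with Liouville exponents can fail when $\ol X$ is projective.

Let us compare these results with earlier ones. The model is Deligne's criterion for regular singularities \cite[II 4.4]{deligne}. For countable $k$, Shiho needs curves over extensions of $k$ \cite[Corollary 2.12]{cc}. Abe observed that uncountability is unnecessary in the presence of a Frobenius structure; see \cite[1.2]{ae}. Exponents in families were studied by Kedlaya \cite{kedfam} and Wang \cite{wang}, and our Proposition \ref{exponent} is a case of their constancy \cite[\S2]{wang}. The equivalence of (1) and (2) in Theorem \ref{main1} can also be assembled from that result and \cite[Theorem 2.5]{cc}. So the main novelty lies in condition (3) and in Theorems \ref{main2} and \ref{main3}. The sets $W_i$ are analogous to Saito's non-characteristic directions for $\ell$-adic sheaves \cite{saito}. Test curves for a fixed covering appear in \cite{eks}, and a curve adapted to all $\ell$-adic sheaves of rank one and bounded ramification appears in \cite{es}.

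Here is an outline of the proofs. Uncountability enters in \cite{cc} through a countable intersection of open sets, one for each Taylor coefficient. We use the Dwork--Robba bound to detect ramification by a single coefficient, whose leading part depends only on the direction of the curve. (This bound is a known source of semicontinuity; see \cite{cd,bal}.) For Theorem \ref{main2} we pass to affine space by a finite \'etale map, as in \cite{cc2}. There the reduction of the $n$-th coefficient has degree $O(n)$, and it vanishes to order proportional to $n$ at every fibre of break $0$. This limits the number of such fibres. The examples of Theorem \ref{main3} are limits of conjugates of a split connection, a method borrowed from Anosov and Katok \cite{ak}.

Section 1 collects the known results that we use. Section 2 proves Theorems \ref{main1} and \ref{main2}, and Section 3 proves Theorem \ref{main3}.

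\section*{Convention}

We write $O_K$ for the ring of integers of $K$ and $\pi$ for a uniformizer, and we normalize $|p|=p^{-1}$. Let $\Gamma^*$ be the set of positive numbers having a power in $|K^\times|$. Radii of closed discs and annuli are taken in $\Gamma^*$. We put $\dim\ol X=d+1$ and discard the trivial cases $d=0$ and $\cE=0$. Log convergent isocrystals are always locally free.

We write $\theta=t\pa_t$ and $\pa^{[\nu]}=\pa^\nu/\nu!$. `Near the boundary' means on $\lam\le|t|<1$ for some $\lam<1$. A $\nabla$-module is trivial if it has a horizontal basis. Points and polydiscs in rigid spaces may be defined over any complete algebraically closed extension of $K$.

\section{Preliminaries}

In this section $L$ denotes a complete valued extension of $K$.

\subsection{Generic radii of convergence}

Let $A^1_L(I)$ be the annulus $|t|\in I$, and let $L(t)_\rho$ be the completion of $L(t)$ for the $\rho$-Gauss norm. A $\nabla$-module $E$ of rank $\mu$ on $A^1_L(I)$ gives a differential module $E_\rho$ over $L(t)_\rho$. For any finite set of generators $e_j$ and any norm on $E_\rho$, its generic radius of convergence is
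\begin{equation}\label{radius}
R(E,\rho)=R(E_\rho)=\min\Bigl(\rho,\ \liminf_{n\to\infty}\bigl(\max_j|\pa_t^{[n]}e_j|\bigr)^{-1/n}\Bigr).
\end{equation}
It is the largest radius $\le\rho$ of an open disc, centred at a generic point of norm $\rho$, on which $E$ is trivial. The Robba condition is that $R(E,\rho)=\rho$ for all $\rho\in I$.

The function $r\mapsto-\log R(E,e^{-r})$ is continuous, convex and piecewise affine, and its slopes have denominator $\le\mu$ \cite[11.3.2]{kedbook}. If $E$ is solvable, that is, if $R(E,\rho)\to1$ as $\rho\to1^-$, then $R(E,\rho)=\rho^{1+b}$ near the boundary. The number $b$ is the highest ramification break, or simply the \emph{break}. It is $0$ or at least $1/\mu$.

\begin{prop}[Dwork--Robba {\cite{dr}, \cite[IV.3]{dgs}}]\label{DR}
Let $V$ be a differential module of rank $\mu$ over $L(t)_\rho$, with the maximum norm of some basis, and let $0<R\le R(V)$. Then the operator norms satisfy
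\[
|\pa_t^{[n]}|_V\le\max(1,R|\pa_t|_V)^{\mu-1}\,n^{\mu-1}R^{-n}\qquad(n\ge1).
\]
\end{prop}

Under the Robba condition this gives $|\binom{\theta}{n}|\le Cn^{\mu-1}$, where $C$ depends only on a bound for the connection matrix. In particular, a limit of connections on a free module which satisfy the Robba condition satisfies it too.

\begin{lem}\label{discrete}
Fix $\mu$ and $\rho\in\Gamma^*$. Let $L$ run through the fields with $|L^\times|=|K^\times|$, and let $V$ run through the differential modules of rank $\mu$ over $L(t)_\rho$. Then $R(V)$ takes finitely many values in each compact subset of $(0,\rho)$.
\end{lem}

\begin{proof}
This is standard. Put $s=R(V)/\rho$ and $\omega=p^{-1/(p-1)}$. Let $h\ge0$ be minimal with $s^{p^h}\le\omega$; it is bounded on the given compact set. We may discard the finitely many $s$ with $s^{p^h}=\omega$. By \cite[10.4.2]{kedbook}, $V$ has an $h$-fold Frobenius antecedent over $L(t)_{\rho^{p^h}}$, with generic radius $(s\rho)^{p^h}$. The spectral norm of $\pa_t$ on it is $\omega(s\rho)^{-p^h}>\rho^{-p^h}$. By \cite[Theorem 1.5]{cd}, this spectral norm is $|a|^{1/j}$ for some $a\in L(t)_{\rho^{p^h}}$ and $1\le j\le\mu$. Since $|K^\times|\rho^{\Z}$ is discrete, the lemma follows.
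\end{proof}

\subsection{Exponents}

An element $\xi\in\Z_p-\Z$ is \emph{Liouville} if, for some $\varepsilon<1$ and some choice of sign, $|\xi\pm n|\le\varepsilon^n$ for infinitely many $n>0$. For $\xi\in\Z_p$ put $M_\xi=(\cO,d+\xi\,dt/t)$. For $\Sigma\subseteq\Z_p$, a $\nabla$-module on a product $\mathfrak Y\times A^1(I)$ is $\Sigma$-unipotent if it is a successive extension of modules $F\boxtimes M_\xi$, with $F$ a $\nabla$-module on $\mathfrak Y$ and $\xi\in\Sigma$. Since $M_\xi\cong M_{\xi+1}$, this depends only on the image of $\Sigma$ in $\Z_p/\Z$. So in statements about unipotence we may always shrink $\Sigma$ to arrange $\NID$.

Let $E$ be a $\nabla$-module of rank $\mu$ on $A^1_L(I)$ satisfying the Robba condition, with $I$ closed of positive length. For $h\ge1$ and $\delta\in\Z_p$ put
\[
P_{h,\delta}=p^{-h}\sum_{\zeta^{p^h}=1}\zeta^{-\delta}\sum_{n\ge0}(\zeta-1)^n\binom{\theta}{n}.
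\]
This is a series in the $\binom\theta n$ with coefficients in $\Q_p$. It projects onto an eigenspace for the action of the $p^h$-th roots of unity, and its norm is at most $C^h$ by Proposition \ref{DR}. The exponent $\Exp(E)$ of Christol and Mebkhout is an equivalence class in $\Z_p^\mu$. We need the following properties, for which see \cite{dwork}, \cite[\S\S10--12]{cm} and the summary in \cite[1.4 and Proposition 1.18]{cc}.

\begin{prop}\label{CM}
\begin{enumerate}
\item For any basis $v_1,\dots,v_\mu$ of $E$ and any $\rho\in I$, there is $\Delta\in\Z_p^\mu$ such that
\begin{equation}\label{wedge}
\inf_h\,|P_{h,\Delta_1}v_1\wedge\dots\wedge P_{h,\Delta_\mu}v_\mu|_\rho>0.
\end{equation}
\item If \eqref{wedge} holds for some sections $v_1,\dots,v_\mu$ of $E$ and some $\rho\in I$, then $\Delta$ represents $\Exp(E)$.
\item Let $\Sigma\subseteq\Z_p$ satisfy $\NLD$. A $\nabla$-module of rank $\mu$ on an open annulus is $\Sigma$-unipotent if and only if it satisfies the Robba condition and its exponent has a representative in $\Sigma^\mu$.
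\end{enumerate}
\end{prop}

\begin{rem}\label{rankone}
If $y$ is a unit on an annulus, the constant term of $\theta(y)/y$ is an integer. So for a rank one module with basis $e$ and $\theta e=Ge$, the constant term $G_0$ of $G$ is well defined modulo $\Z$. If the annulus is open and the Robba condition holds, the module is isomorphic to $M_{G_0}$, by (3) applied to a singleton.
\end{rem}

\subsection{Overconvergent isocrystals and unipotent monodromy}

Let $\ol U\subseteq\ol X$ be an affine open subset with $\emptyset\ne Z\cap\ol U\subseteq Z_i^\circ$. A \emph{frame} is a smooth formal lift $\cP$ of $\ol U$, together with a function $t$ which cuts out a smooth lift $\cZ$ of $Z\cap\ol U$. The tube $|t|<1$ is isomorphic to $\cZ_K\times A^1_K[0,1)$. An overconvergent isocrystal $\cE$ gives a $\nabla$-module $E$ on $\{|t|\ge\lam\}\subseteq\cP_K$ for some $\lam<1$. In \'etale coordinates, overconvergence means that for each $\eta<1$ we have $|\pa^{[\nu]}e|\eta^{|\nu|}\to0$ on a smaller set of the same form, for all sections $e$ \cite[2.2.13]{berthelot}.

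One says that $\cE$ has $\Sigma$-unipotent monodromy if each $Z_i^\circ$ is covered by frames in which $E$ is $\Sigma_i$-unipotent near the boundary.

\begin{prop}[Shiho {\cite[2.4, 3.10, 3.16]{sigma}}]\label{shiho}
Let $\Sigma$ satisfy $\NLD$, and let $k$ be arbitrary.
\begin{enumerate}
\item In a frame along $Z_i$, let $L$ be the completed fraction field of $\cO(\cZ)$, and let $I$ be open. If the restriction of a $\nabla$-module on $\cZ_K\times A^1_K(I)$ to $A^1_L(I)$ is $\Sigma_i$-unipotent, so is the module itself.
\item If $\cE$ has $\Sigma$-unipotent monodromy, then $E$ is $\Sigma_i$-unipotent near the boundary in every frame along $Z_i$.
\item If $\cE$ has $\Sigma$-unipotent monodromy, then $\iota^*\cE$ has $\iota^*\Sigma$-unipotent monodromy for every transversal curve $\iota$.
\end{enumerate}
\end{prop}

Part (3) is the easy half of \cite[Theorem 0.1]{cc}. It follows by pulling back the log extension and does not use uncountability.

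Finally, on an affine lift, log convergent isocrystals are the same as log-$\nabla$-modules whose restriction to a strict neighbourhood is overconvergent \cite[6.3.1, 6.4.1]{kedI}.

\section{Proofs of the criteria}

\subsection{Geometric set-up}

A \emph{chart} along $Z_i$ is a frame together with functions $x=(x_1,\dots,x_d)$ such that $(x,t):\cP\to\widehat\Af^{d+1}$ is \'etale. The charts cover $Z_i^\circ$. In a chart, the $t$-adic completion of $\cO(\cP)$ is canonically $\cO(\cZ)[[t]]$, which fixes the product decomposition of the tube. The coordinates $u_j=dx_j/dt$ identify the part of $T_i$ over $Z\cap\ol U$ with $(Z\cap\ol U)\times\Af^d$.

An \emph{arc} is an $O_K$-algebra homomorphism $\phi:\cO(\cZ)\to O_{K'}[[t]]$, where $K'$ is a complete extension of $K$ with the same value group. Extending $\phi$ by $t\mapsto t$, we pull $E$ back to a $\nabla$-module $E_\phi$ on $A^1_{K'}[\lam,1)$. The \emph{direction} of $\phi$ is the point of $T_i$ given by $\phi$ modulo $(\pi,t)$ and by $u_j=\phi(x_j)'(0)$ modulo $\pi$.

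A transversal curve through $P\in Z\cap\ol U$ is \'etale over the $t$-line near $P$. Lifting it, and its map to $\ol U$, over the formal $t$-line gives an arc with the same direction. The module $E_\phi$ is then the one attached to $\iota^*\cE$ at $P$.

Two kinds of constant arcs will occur. One is $\cO(\cZ)\subset O_L$, where from now on $L$ is the completed fraction field of $\cO(\cZ)$; it gives a module $E_L$. The other is a surjection $z:\cO(\cZ)\to O_{K'}$ with $K'/K$ finite unramified. We call $z$ a \emph{vertical arc}. It lifts the fibre of $x$ through a separable closed point of $Z\cap\ol U$.

\begin{lem}\label{exist}
Every dense open subset $W\subseteq T_i$ contains the direction of a transversal curve.
\end{lem}

\begin{proof}
Work in a chart. As $\cO(Z\cap\ol U)$ is an infinite domain, there are $v_1,\dots,v_d\in\cO(\ol U)$ such that the section $u=v$ of $T_i$ meets $W$. It does so above some separable closed point $P$. Near $P$, the fibre of $(x_j-v_jt)_j$ through $P$ is a curve as required.
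\end{proof}

\subsection{Criteria on highest ramification break and exponent}

Fix a chart and let $\mu$ be the rank of $\cE$. The module $E$ on the affinoid $\{|t|\ge\lam\}$ is projective. Choose finitely many sections $e_j$ and linear forms $l_j$ with $v=\sum_jl_j(v)e_j$ for all $v$. For a function $G=\sum G_mt^m$ put $|G|_\rho=\max_m|G_m|\rho^m$, using the supremum norm on $\cZ_K$. For a section put $|v|_\rho=\max_j|l_j(v)|_\rho$. The pull-backs of the $l_j$ define norms on all the $E_\phi$, and $|\phi^*v|_\rho\le|v|_\rho$. Using the derivatives in all $d+1$ variables, put
\[
g_n(\rho)=\max_{j,\,|\nu|=n}|\pa^{[\nu]}e_j|_\rho,\qquad
R(\rho)=\min\Bigl(\rho,\ \liminf_n g_n(\rho)^{-1/n}\Bigr).
\]
The next theorem extends \cite[Theorem 2.5]{cc}, in the case of isocrystals, from the fibres of one projection to all arcs.

\begin{thm}\label{break}
There are $b\ge0$, $\lam_1<1$ and a dense open subset $W\subseteq T_i$ with the following properties.
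\begin{enumerate}
\item $R(\rho)=\rho^{1+b}$ for $\rho\in[\lam_1,1)$.
\item For every arc $\phi$ we have $R(E_\phi,\rho)\ge\rho^{1+b}$ on $[\lam_1,1)$. Equality holds if the direction of $\phi$ lies in $W$.
\item If two arcs $\phi,\psi$ over the same field are congruent modulo $(\pi,t^N)$ with $N>1+b$, then $E_\phi\cong E_\psi$ near the boundary.
\end{enumerate}
Moreover $b=\br_i(\cE)$.
\end{thm}

\begin{proof}
Write $\nu=(\nu',\nu_0)$, where $\nu_0$ corresponds to $t$. The chain rule gives
\begin{equation}\label{chain}
\pa_t^{[n]}(\phi^*e_j)=\sum_{|\nu|\le n}c_{\nu,n}\,\phi^*(\pa^{[\nu]}e_j),
\end{equation}
where $c_{\nu,n}\in O_{K'}[[t]]$ is the coefficient of $s^n$ in $\bigl(\phi(x)(t+s)-\phi(x)(t)\bigr)^{\nu'}s^{\nu_0}$. Fix $\rho<1$, and put $g_n=g_n(\rho)$ and $g_n^\phi=\max_j|\pa_t^{[n]}\phi^*e_j|_\rho$. Then $g^\phi_n\le\max_{m\le n}g_m$, and so
\begin{equation}\label{lower}
R(E_\phi,\rho)\ge R(\rho).
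\end{equation}

Call $n$ a \emph{record} if $n\ge1$ and $g_n>g_m$ for all $m<n$. If $R(\rho)<\rho$, then $\limsup g_n^{1/n}=R(\rho)^{-1}>1$, and this upper limit is attained along records. Indeed, we may replace $n$ by the least index at which $\max_{m\le n}g_m$ is attained.

\medskip
\noindent\textbf{Claim.} For each record $n$ there is a dense open subset $W_{n,\rho}\subseteq T_i$ such that $g_n^\phi=g_n$ for all arcs with direction in $W_{n,\rho}$.

\medskip
Let $a:\cO(\cZ)\to O_{K'}$ be $\phi$ modulo $t$, and put $u=\phi(x)'(0)$. For any $G=\sum G_mt^m$ we have $|\phi(G)-\sum a(G_m)t^m|_\rho\le\rho|G|_\rho$. For $|\nu|=n$ we have $c_{\nu,n}\equiv u^{\nu'}$ modulo $t$. Let $U=(U_1,\dots,U_d)$ be indeterminates, and choose $j,j'$ such that
\[
\sum_{|\nu|=n}l_{j'}(\pa^{[\nu]}e_j)\,U^{\nu'}=\sum_mH_mt^m,\qquad H_m\in\cO(\cZ_K)[U],
\]
has Gauss norm $g_n$. By \eqref{chain}, the $j'$-th coordinate of $\pa_t^{[n]}\phi^*e_j$ differs from $\sum_mH_m(a,u)t^m$ by a term of norm at most $\max(\rho g_n,g_0,\dots,g_{n-1})<g_n$. Choose $m$ with $|H_m|\rho^m=g_n$, and scale $H_m$ by a power of $\pi$ to have norm $1$. The locus where its reduction does not vanish can be taken as $W_{n,\rho}$. This proves the claim.

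\medskip
Let $\phi_0$ be the arc $x_j\mapsto x_j+U_jt$ over the completed fraction field of $\cO(\cZ)[U]$. (Compare the generic rotations of \cite{kx}.) Its direction is the generic point of $T_i$. By the claim and \eqref{lower}, $R(E_{\phi_0},\rho)=R(\rho)$ for all $\rho$. Overconvergence gives $R(\rho)\to1$, so $E_{\phi_0}$ is solvable. This proves (1), and \eqref{lower} gives the inequality in (2).

If $b=0$, equality holds for all arcs. Let $b>0$ and fix $\rho\in(\lam_1,1)\cap\Gamma^*$. By Lemma \ref{discrete} there is $R'\in(\rho^{1+b},\rho]$ such that every arc satisfies $R(E_\phi,\rho)=\rho^{1+b}$ or $R(E_\phi,\rho)\ge R'$. The space $E_{\phi,\rho}$ is a subspace of a power of $K'(t)_\rho$ with the maximum norm, so it has an orthonormal basis. The operator norm of $\pa_t$ on it is at most $\max(g_0/\rho,g_1)$. In the second case Proposition \ref{DR} therefore gives
\[
g_n^\phi\le Cn^{\mu-1}R'^{-n}\qquad(n\ge1),
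\]
with $C$ independent of $\phi$. Since $R'>R(\rho)$, there is a record $n$ with $g_n>Cn^{\mu-1}R'^{-n}$. Put $W=W_{n,\rho}$. An arc with direction in $W$ must be in the first case. The convex function $-\log R(E_\phi,e^{-r})-(1+b)r$ is then $\le0$ on $(0,-\log\lam_1]$ and vanishes at an interior point. So it vanishes identically, which proves (2).

In (3) we have $|\psi(x_j)-\phi(x_j)|_\rho\le\max(|\pi|,\rho^N)<R(\rho)$ for $\rho$ close to $1$. Hence the Taylor isomorphism
\[
\psi^*e\longmapsto\sum_{\nu'}(\psi(x)-\phi(x))^{\nu'}\phi^*(\pa_x^{[\nu']}e)
\]
and its inverse converge near the boundary.

Finally, by (2) and Lemma \ref{exist}, $b$ is the largest break of a transversal curve through $Z\cap\ol U$. Two charts give the same $b$, because the intersection of their sets $W$ contains the direction of a curve. So $b=\br_i(\cE)$.
\end{proof}

The following result is known (see \cite[\S2]{wang}). We include the short proof.

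\begin{prop}\label{exponent}
If $E_L$ has break $0$, then for every vertical arc $z$ the module $E_z$ has break $0$, and $\Exp(E_z)=\Exp(E_L)$.
\end{prop}

\begin{proof}
The norm $|\cdot|_\rho$ on $E$ is the norm of $E_L$, and specialization at $z$ does not increase it. So $E_z$ satisfies the Robba condition wherever $E_L$ does. Take a closed interval $I$ of positive length on which this is the case. Choose sections $v_1,\dots,v_\mu$ of $E$ over $\cZ_K\times A^1_K(I)$ which lift a basis of $E_z$. By Proposition \ref{CM}(1), this basis satisfies \eqref{wedge} for some $\Delta$. The series $P_{h,\Delta_j}v_j$ converge on $\cZ_K\times A^1_K(I)$ and commute with specialization. Hence the $v_j$ satisfy \eqref{wedge} in $E_L$, and $\Delta$ represents both exponents by Proposition \ref{CM}(2).
\end{proof}

\begin{prop}\label{spread}
Let $\Sigma_i$ satisfy $\NLD$. Suppose that, in one chart along $Z_i$, the module $E_L$ has break $0$ and $E_z$ is $\Sigma_i$-unipotent near the boundary for one vertical arc $z$. Then $E$ is $\Sigma_i$-unipotent near the boundary in every chart along $Z_i$.
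\end{prop}

\begin{proof}
In the given chart this follows from Propositions \ref{exponent}, \ref{CM}(3) and \ref{shiho}(1). Apply Proposition \ref{shiho}(2) and (3) on $\ol U$. We find that on every transversal curve the monodromy at the points of $Z\cap\ol U$ is $\Sigma_i$-unipotent. In particular $\br_i(\cE)=0$ by Theorem \ref{break}. In any other chart along $Z_i$, the module $E_L$ then has break $0$, by Theorem \ref{break}(2). A separable closed point of $Z_i$ common to the two charts supplies a vertical arc, so the hypotheses hold in the second chart too.
\end{proof}

\subsection{Proof of the first theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $W_i$ be the set given by Theorem \ref{break} for some chart along $Z_i$. The implication $(1)\Rightarrow(2)$ is Proposition \ref{shiho}(3), and $(2)\Rightarrow(3)$ follows from Lemma \ref{exist}.

Assume (3) and fix $i$. The break of $\iota^*\cE$ at $P$ is $0$ and the direction lies in $W_i$, so $\br_i(\cE)=0$. Local equations $x_1,\dots,x_d$ of $\ol C$ and a local equation $t$ of $Z$ are \'etale coordinates at $P$, because $P$ is separable over $k$. In the resulting chart, $\ol C$ lifts to a vertical arc, and $E_L$ has break $0$ by Theorem \ref{break}(2). Proposition \ref{spread} now gives (1).
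\end{proof}

\begin{rem}
The set $W_i$ cannot in general be replaced by the inverse image of an open subset of $Z_i$. Let $\cE$ be the direct image of the constant isocrystal under the covering $y^p-y=x/t^p$ of $\Af^1\times\Gm$, with $k$ algebraically closed. It has break $1$ on the line $x=a^p$ for $a\ne0$. But it is constant on the transversal curve $x=a^p-at^{p-1}$ through the same boundary point.
\end{rem}

\subsection{Proof of the uniform variant}

In this subsection $\ol X$ is projective and $\br_i(\cE)\le b$ for all $i$. The meaning of `$\rho$ close to $1$' may depend on $\cE$, but no geometric choice will. We take $\rho\in\Gamma^*$. First we control the Taylor series at the crossings.

\begin{lem}\label{crossing}
Let $\ol U\subseteq\ol X$ be an affine open subset with \'etale coordinates such that $Z\cap\ol U$ is defined by a product $\tau$ of some of them. Lift these data to a formal scheme $\cP$. For $\rho$ close to $1$, the realization of $\cE$ is trivial on the open polydisc of radius $\rho^{1+b}$ around any point of $\{|\tau|\ge\rho\}\subseteq\cP_K$.
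\end{lem}

\begin{proof}
Over a finite extension of $K$, the affinoid $\{|\tau|\ge\rho\}$ has a formal model with reduced special fibre $\{s\tau=0\}\subseteq\ol U\times\Af^1$. Its supremum norm is therefore the maximum of the supremum norm of $\{|\tau|=1\}$ and of the $\rho$-Gauss norms along the components of $Z\cap\ol U$. For each of these norms and each generator $e_j$ we have $\limsup_\nu|\pa^{[\nu]}e_j|^{1/|\nu|}\le\rho^{-1-b}$. This follows from overconvergence for the first norm, and from Theorem \ref{break}(1) for the others. So the Taylor series converge on the stated polydiscs.
\end{proof}

Choose finitely many non-zero sections $s_0,s_1,\dots$ of an ample line bundle whose non-vanishing loci $\ol U_\alpha$ cover $\ol X$ and are as in Lemma \ref{crossing}. They define a finite morphism to a projective space, so $\cO(\ol U_\alpha)$ is integral over the $k$-algebra generated by the $s_\beta/s_\alpha$.

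Fix $i$. Remove from $\ol X$ all components of $Z$ and of the divisors $s_\alpha=0$, except $Z_i$. By \cite[Theorem 2]{kedmore}, what remains contains an affine open subset $\ol U$ which meets $Z_i$ and has a finite \'etale map
\[
f=(x,t):\ol U\longrightarrow\Af^{d+1}_k,\qquad t|_{Z_i\cap\ol U}=0.
\]
Lift $\cO(\ol U)$ to a finite \'etale algebra over the weak completion $O_K[x,t]^\dagger$, and let $\cB$ be its base change to $O_K[x,t^{\pm1}]^\dagger$. For $\rho$ close to $1$, $\cB$ defines a finite \'etale covering
\[
f:V_\rho\longrightarrow\Pi_\rho=\{|x_j|\le\rho^{-1},\ \rho\le|t|\le\rho^{-1}\}.
\]
As $\ol X$ is proper, $\cE$ has a realization over every weakly complete smooth lift of an affine open subset of $X$, compatibly with pull-back \cite[2.5]{berthelot}. In particular it gives a $\nabla$-module $E$ on $V_\rho$. Put $F=f_*E$.

\begin{prop}\label{uniform}
There is an integer $c\ge1$, independent of $\cE$ and $b$, such that for $\rho$ close to $1$ the module $F$ is trivial on every open polydisc of radius $\rho^{c(b+3)}$ in $\Pi_\rho$.
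\end{prop}

\begin{proof}
For each $h\in\cB$ there is $c(h)$ such that
\begin{equation}\label{poly}
|h|\le\rho^{-c(h)}\quad\text{on $V_\rho$, for $\rho$ close to $1$.}
\end{equation}
This is clear for $h\in O_K[x,t^{\pm1}]^\dagger$, and it passes to integral extensions. In particular $|\pi h|<1$ on $V_\rho$ for $\rho$ close to $1$.

Present the \'etale algebra $\cB$ by as many equations as generators, with invertible Jacobian matrix. Apply \eqref{poly} to the generators, to the coefficients of the equations, and to the inverse of the Jacobian. Newton's method then shows that, for $c$ large, through every point of $V_\rho$ there is a section of $f$ over an open polydisc of radius $\rho^c$. Let $D\subseteq V_\rho$ be the image of such a section, with centre $v$. It suffices to prove that $E$ is trivial on the concentric polydisc $D'$ of radius $\rho^{c(b+3)}$.

Lift each $\ol U_\alpha$, with its coordinates and its function $\tau_\alpha$, to a smooth $O_K$-algebra $\cA_\alpha$. Let $\cP_\alpha$ be the associated formal scheme. Fix finitely many generators $y$ of $\cA_\alpha$, including the coordinates. Lift the inclusion $\ol U-\{t=0\}\subseteq\ol U_\alpha$ to $\psi_\alpha:\cA_\alpha\to\cB$, and lift $s_\alpha/s_0$ to $\sigma_\alpha\in\cB^\times$. Enlarge $c$ so that all $\psi_\alpha(y)$ and $\psi_\alpha(\tau_\alpha)^{-1}$ are bounded by $\rho^{-c}$ on $V_\rho$.

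Choose $\alpha$ with $|\sigma_\alpha(v)|$ maximal. Modulo $\pi\cB$, each $\psi_\alpha(y)$ satisfies a fixed monic equation whose coefficients are polynomials over $O_K$ in the $\sigma_\beta/\sigma_\alpha$. Hence $|\psi_\alpha(y)(v)|\le1$. So $\psi_\alpha$ maps $v$ to a point of $\cP_{\alpha,K}$ at which $|\tau_\alpha|\ge\rho^c$. By Cauchy's estimate on $D$, each $\psi_\alpha(y)$ varies on $D'$ by less than $\rho^{c(b+1)}$. Thus $D'$ maps into the open polydisc of radius $(\rho^c)^{1+b}$ around that point. Since $E$ is the pull-back by $\psi_\alpha$ of the realization over $\cA_\alpha[1/\tau_\alpha]^\dagger$, Lemma \ref{crossing} finishes the proof.
\end{proof}

Put $B=c(b+3)$. Choose a separable polynomial $\chi$ over $k$ with
\begin{equation}\label{size}
\deg\chi>\mu B(B+1)\deg f,
\end{equation}
and let $S\subset\Af^1_k$ be its zero scheme. After removing the components of $\{t=0\}$ other than $Z_i\cap\ol U$, the map $f$ gives a chart along $Z_i$.

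\begin{prop}\label{grid}
Let $\cE$ have rank $\le\mu$. If $\cE$ has break $0$ on the curve $f^{-1}(S^d\times\Af^1)$ at all its points on $Z_i$, then $E_L$ has break $0$.
\end{prop}

\begin{proof}
The module $E_L$ is a direct summand of a base change of the generic fibre of $F$ over the closed unit polydisc in $x$. That fibre is solvable by Proposition \ref{uniform}. Let $b_0$ be its break, and suppose that $b_0>0$. Then $b_0\ge1/(\mu\deg f)$.

Let $K'/K$ be a finite unramified extension splitting $\chi$, and lift the geometric points of $S^d$ to points $a\in O_{K'}^d$. Near the boundary, the fibre $F_a$ is a direct sum over the points of $f^{-1}(a,0)$. The points on $Z_i$ contribute modules of break $0$, and the others contribute trivial modules. Fix $\rho$ so close to $1$ that Proposition \ref{uniform} applies, that the generic fibre has radius $\rho^{1+b_0}$, and that $R(F_a,\rho)=\rho$ for all these $a$.

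Choose generators $e_j$ and linear forms $l_j$ for $F$ on $\Pi_\rho$, as before. Regard the functions $l_{j'}(\pa_t^{[n]}e_j)$ as power series in $x$ over the field $K'(t)_\rho$, and let $G_n$ be the tuple that they form. Write $|\cdot|_{a,s}$ for the Gauss norm of the polydisc $|x-a|\le s$. By \eqref{radius},
\begin{align*}
\limsup_n|G_n|_{0,1}^{1/n}&=\rho^{-1-b_0},\\
\limsup_n|G_n|_{0,1/\rho}^{1/n}&\le\rho^{-B},\\
\limsup_n|G_n|_{a,\rho^{B+1}}^{1/n}&\le\rho^{-1}.
\end{align*}
The second line follows from Proposition \ref{uniform}. So does the third: the Taylor series in $x$ converge on $|x-a|<\rho^B$, and by integrability they identify $F$ there with the pull-back of $F_{a,\rho}$, compatibly with $\pa_t$.

For infinitely many $n$, choose an entry $G$ of $G_n$ with $|G|_{0,1}=\rho^{-(1+b_0)n+o(n)}$. Scale it to norm $1$ and reduce. We obtain a non-zero polynomial in $x$ over the residue field of $K'(t)_\rho$. Let $\delta$ be its degree and $m_a$ its multiplicity at $a$. Then
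\[
|G|_{0,1/\rho}\ge|G|_{0,1}\,\rho^{-\delta},\qquad|G|_{a,\rho^{B+1}}\ge|G|_{0,1}\,\rho^{(B+1)m_a}.
\]
Hence $\delta\le Bn+o(n)$ and $m_a\ge b_0n/(B+1)-o(n)$. The Schwartz--Zippel lemma with multiplicities \cite{dkss} states that $\sum_am_a\le\delta(\deg\chi)^{d-1}$. Letting $n\to\infty$, we get $\deg\chi\le B(B+1)/b_0$. This contradicts \eqref{size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Make the above choices for every $i$. They depend only on $\ol X$, $Z$, $\mu$ and $b$. We obtain finitely many separable points $P$ of the $Z_i^\circ$, those lying on the curves $f^{-1}(S^d\times\Af^1)$. At each of them, $\chi(x_1),\dots,\chi(x_d),t$ is a regular system of parameters. Fix an integer $N>1+b$.

Choose successively $d$ hypersurface sections of large degree. We require the $j$-th to have a local equation congruent to $\chi(x_j)$ modulo $\mathfrak m_P^N$ at every $P$. We also require it to be transversal to all strata of $(\ol X,Z)$ inside the intersection of the previous ones. This is possible by Bertini's theorem with Taylor conditions. For infinite $k$ it is the usual dimension count, since sections of large degree with the prescribed jets have arbitrary $1$-jet at any other point. For finite $k$ it is \cite[Theorem 1.3]{poonen}. The intersection $\ol C$ is a transversal curve, and its arc at each $P$ is congruent to a vertical arc modulo $(\pi,t^N)$.

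Suppose that $\iota^*\cE$ has $\iota^*\Sigma$-unipotent monodromy. By Theorem \ref{break}(3), the modules attached to these vertical arcs are $\Sigma_i$-unipotent near the boundary, and so have break $0$. Propositions \ref{grid} and \ref{spread} show that $\cE$ has $\Sigma$-unipotent monodromy. The converse is Proposition \ref{shiho}(3).
\end{proof}

\begin{rem}
The bound on the breaks is needed. Given a curve in $X=\Af^2\subset\Pj^2$, choose a polynomial $h$ of degree prime to $p$ which vanishes on it. The rank $p$ isocrystal attached to the covering $y^p-y=h$ is constant on the curve and has break $\deg h$ on a general line.
\end{rem}

\section{Proof of the necessity of $\NLD$}

\subsection{Construction}

Suppose that $\Sigma\subseteq\Z_p$ does not satisfy $\NLD$. Then there are $\sigma,\sigma+\xi\in\Sigma$ and $\lam\in(0,1)\cap\Gamma^*$ such that $0<|\xi-n|\le\lam^{3n}$ for infinitely many $n>0$. Since we may twist the final example by $M_\sigma$, we assume $\sigma=0$. Among these $n$ choose $n_1<n_2<\cdots$ with
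\[
n_{i+1}\ge h_i^3,\qquad\text{where }h_i=v_p(\xi-n_i)+1.
\]
Then $n_i=O(h_i)$ and $n_1+\dots+n_{i-1}=o(n_i)$. Put $N_i=h_i^2$. For large $i$,
\begin{equation}\label{far}
\xi\not\equiv m\pmod{p^{h_i}}\quad\text{for all integers $m\in[-2N_i,2N_i]$.}
\end{equation}
Indeed, otherwise $m-n_i$ would be a non-zero multiple of $p^{h_i-1}$, which is too large. A sequence indexed by $i$ is called \emph{negligible} if its norm is $O(C^{-h_i})$ for every $C>1$.

Let $F_1,F_2,\ldots\in\Z_p[x]$ be monic polynomials with distinct irreducible reductions. Put $q_i=p^{h_i}$, $a_i=F_{2i-1}(x^{q_i})$ and $b_i=F_{2i}(x^{q_i})$. Choose $a_i',b_i'\in\Z_p[x^{q_i}]$ with $a_ib_i'-a_i'b_i=1$. Each residue disc contains a zero of at most one of the polynomials $a_1,b_1,a_2,b_2,\dots$. Let $\delta_i$ be the power of $p$ with $p^{-1}\lam^{2n_i}<|\delta_i|\le\lam^{2n_i}$, and put
\begin{equation}\label{g}
g_i=\begin{pmatrix}a_i&b_it^{n_i}\\ \delta_ia_i't^{-n_i}&\delta_ib_i'\end{pmatrix},\qquad B_i=g_1\cdots g_i.
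\end{equation}
Let $\|\cdot\|$ be the supremum norm on $\{|x|\le1,\ \lam\le|t|\le1\}$. Since $\|g_i\|\le1$ and $\det g_i=\delta_i$,
\begin{equation}\label{B}
\|B_i\|\le1,\qquad\|B_{i-1}^{-1}\|\le p^{o(n_i)},\qquad\|B_i^{-1}\|\le p^{O(n_i)}.
\end{equation}

On the free module with basis $e_1,e_2$, consider the connections
\[
\nabla_0=d+\diag(0,\xi)\frac{dt}t,\qquad\nabla_i=B_i\circ\nabla_0\circ B_i^{-1}.
\]
The commutator of $\nabla_0$ and $g_i$ is
\[
[\nabla_0,g_i]=\pa_x(g_i)\,dx+(\xi-n_i)\begin{pmatrix}0&-b_it^{n_i}\\ \delta_ia_i't^{-n_i}&0\end{pmatrix}\frac{dt}{t},
\]
and both coefficients have norm at most $\lam^{3n_i}$. Hence
\[
\nabla_i-\nabla_{i-1}=-B_{i-1}[\nabla_0,g_i]g_i^{-1}B_{i-1}^{-1}
\]
has norm at most $\lam^{n_i}p^{o(n_i)}$. So the $\nabla_i$ converge to an integrable connection $\nabla$, and
\begin{equation}\label{error}
\|\nabla-\nabla_i\|\le\lam^{n_{i+1}/2}\le\lam^{h_i^3/2}\qquad\text{for large $i$.}
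\end{equation}

Let $E$ be the resulting $\nabla$-module. Each $\nabla_i$ is isomorphic to $\nabla_0$, and their matrices are uniformly bounded. Apply Proposition \ref{DR} to each variable and pass to the limit. At the Gauss points $|x|=1$, $|t|=\rho$, we get
\begin{equation}\label{growth}
|\pa_x^{[m]}\pa_t^{[n]}|\le C(m+1)(n+1)\rho^{-n}\qquad(\lam\le\rho\le1).
\end{equation}
So $E$ is overconvergent. It defines an isocrystal $\cE$ on $(\Af^1\times\Gm,\Af^2)/K$.

\subsection{Restriction to curves}

\begin{prop}\label{curves}
On every transversal curve, $\cE$ has $\{0,\xi\}$-unipotent monodromy and a log convergent extension with exponents $0,\xi$.
\end{prop}

\begin{proof}
At a boundary point the curve gives an arc $x\mapsto\phi(t)\in O_{K'}[[t]]$. Pull everything back by it, and work with bounded functions on $A^1_{K'}[\lam,1)$. There is $i_0$ such that $a_i$ is a unit of $O_{K'}[[t]]$ for $i\ge i_0$. For these $i$ we have $g_i=L_iU_i$, where
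\[
L_i=\begin{pmatrix}1&0\\ \delta_ia_i't^{-n_i}/a_i&1\end{pmatrix},\qquad
U_i=\begin{pmatrix}a_i&b_it^{n_i}\\0&\delta_i/a_i\end{pmatrix}.
\]
Put $Q_i=U_{i_0}\cdots U_i$ and $R_i=B_iQ_i^{-1}$. Then
\[
R_i=R_{i-1}\cdot Q_{i-1}L_iQ_{i-1}^{-1},\qquad\|L_i-1\|\le\lam^{n_i},\qquad\|Q_{i-1}^{\pm1}\|\le p^{o(n_i)}.
\]
So the $R_i$ converge to an invertible matrix $R$, and
\[
R^{-1}\nabla R=\lim_iR_i^{-1}\nabla_iR_i=\lim_iQ_i\nabla_0Q_i^{-1}.
\]
The matrices $Q_i^{\pm1}$ are upper triangular power series which are diagonal at $t=0$. Therefore the matrix of $\theta$ in the basis $R$ is an upper triangular bounded power series with constant term $\diag(0,\xi)$.

The module $E_\phi$ satisfies the Robba condition, being a limit of modules which do. By Remark \ref{rankone}, its two graded pieces are $M_0$ and $M_\xi$ near the boundary. The basis $R$ also extends $E_\phi$ to a log-$\nabla$-module on the open unit disc, with exponents $0,\xi$. Gluing these extensions to $\iota^*\cE$ gives a log convergent isocrystal, by \cite[6.4.1]{kedI}.
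\end{proof}

\subsection{Failure on the surface}

Let $\cU$ be a non-empty affine open formal subscheme of the $x$-line. For large $i$, all zeros of $a_i$ and $b_i$ lie in $\cU_K$. As before, $|\cdot|_\rho$ is the $\rho$-Gauss norm formed with the supremum norm on $\cU_K$.

\begin{lem}\label{noeigen}
Let $I\subset[\lam,1)$ be a closed interval of positive length and let $\alpha\in\Z_p$. A section $v$ of $E$ over $\cU_K\times A^1_K(I)$ with $\theta v=\alpha v$ is zero.
\end{lem}

\begin{proof}
Fix $\rho$ in the interior of $I$. Let $y_i,y_i'$ be the coordinates of $B_i^{-1}v$. By \eqref{B} and \eqref{error}, they have norm $p^{O(n_i)}$ on $I$, and the functions $(t\pa_t-\alpha)y_i$ and $(t\pa_t+\xi-\alpha)y_i'$ are negligible. The terms of $y_i$ and $y'_i$ with degree in $t$ outside $[-N_i,N_i]$ are negligible at $\rho$, because $\rho$ is an interior point. By \eqref{far}, at least one of the congruences $m\equiv\alpha$ and $m\equiv\alpha-\xi$ modulo $p^{h_i}$ has no solution in $[-N_i,N_i]$. For the corresponding function the remaining terms are negligible too. So $\min(|y_i|_\rho,|y_i'|_\rho)$ is negligible.

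Now \eqref{g} gives
\begin{equation}\label{rec}
y_{i-1}=a_iy_i+b_it^{n_i}y_i',\qquad y_{i-1}'=\delta_it^{-n_i}(a_i'y_i+b_i't^{n_i}y_i').
\end{equation}
Since $|a_i|=|b_i|=1$, the first equation shows that $\max(|y_i|_\rho,|t^{n_i}y_i'|_\rho)$ exceeds $|y_{i-1}|_\rho$ by at most a negligible amount. As $|y_{i-1}|_\rho\le p^{o(n_i)}$, the second equation gives $|y_{i-1}'|_\rho\le\lam^{n_i}p^{o(n_i)}$. Replacing $i$ by $i+1$, we see that $|y_i'|_\rho$ is negligible.

Let $z_i$ be a zero of $a_i$. By \eqref{rec}, $|y_{i-1}(z_i)|_\rho$ is negligible. Since $|y'_{i-1}|_\rho\to0$ and $\|B_{i-1}\|\le1$, it follows that $|v(z_i)|_\rho\to0$. But $|v(z)|_\rho=|v|_\rho$ for all $z$ outside finitely many residue classes. So $v=0$.
\end{proof}

\begin{prop}\label{nounip}
$\cE$ does not have $\Z_p$-unipotent monodromy.
\end{prop}

\begin{proof}
Otherwise, in some frame $(\cP,t')$, the realization of $\cE$ contains a non-zero submodule $F\boxtimes M_\alpha$ near the boundary. By lifting the coordinates we identify $\cP$ with an open part of $\widehat\Af^2$, in such a way that $t'/t$ is a unit. Whichever product decomposition the frame uses, the twist of this submodule by $-\alpha\,dt/t$ extends to a $\nabla$-module $E'$ without poles on the tube $\cU_K\times A^1_K[0,1)$.

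By \eqref{growth}, $E'$ satisfies the Robba condition near the boundary. Fix $\rho$ close to $1$ and a section $e$ of $E'$ on $|t|\le\rho$ which is non-zero modulo $t$. The series $\sum_n(-t)^n\pa_t^{[n]}e$ converges on $|t|<\rho$ to a non-zero section killed by $\pa_t$. Undoing the twist contradicts Lemma \ref{noeigen}.
\end{proof}

\begin{prop}\label{nolog}
$\cE$ has no log convergent extension.
\end{prop}

\begin{proof}
Suppose that a log-$\nabla$-module $\ol E$ on $\cU_K\times A^1_K[0,1)$ agrees with $E$ for $|t|\ge\rho_0$. Fix $\rho_0<\rho_1<\rho_2<1$, and let $\Lambda$ be the module of sections of $\ol E$ on $|t|\le\rho_2$. Choose finitely many $s_j\in\Lambda$ and linear forms $l_j$ on $\Lambda$ with $v=\sum l_j(v)s_j$. On $\rho_0\le|t|\le\rho_2$, the norm defined by the $l_j$ is equivalent to that of $E$. So there is $C$ such that
\begin{equation}\label{schwarz}
|v(z)|_{\rho_1}\le C(\rho_1/\rho_2)^m|v(z)|_{\rho_2}\qquad(m\in\Z,\ v\in t^m\Lambda,\ z\in\cU_K).
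\end{equation}

By integrability, the eigenvalues $\alpha,\beta$ of the residue are constant. By \eqref{growth}, the operators $\binom\theta n$ have norm $O(n)$ on $\Lambda$, hence on $\Lambda/t\Lambda$. Thus $\binom\alpha n$ and $\binom\beta n$ have absolute value $O(n)$, which forces $\alpha,\beta\in\Z_p$ \cite[9.5.2]{kedbook}. Since the $\det B_i$ are constant, $\det E=M_\xi$. By Remark \ref{rankone}, $\gamma=\xi-\alpha-\beta$ is an integer.

Let $i$ be large and drop the index from $n_i,h_i,N_i$. Consider the following two cases.
\begin{itemize}
\item[(a)] $w=B_ie_1$, $\omega=0$, $\kappa=-n$, and $z$ is a zero of $a_i$.
\item[(b)] $w=B_ie_2$, $\omega=\xi$, $\kappa=0$, and $z$ is a zero of $b_i$.
\end{itemize}
In both cases $\|(\theta-\omega)w\|\le\lam^{h^3/2}$, by \eqref{error}. By \eqref{g}, $w(z)$ equals $\delta_it^\kappa B_{i-1}(z)e_2$ times a constant of absolute value $1$. So \eqref{B} gives
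\begin{equation}\label{wz}
|w(z)|_\rho=|\delta_i|\,\rho^{\kappa}\,p^{o(n)}\qquad(\rho=\rho_1,\rho_2).
\end{equation}

\medskip
\noindent\textbf{Claim.} In each case there is an integer $m$ with $-N\le m<\kappa+n/3$ such that $\omega\equiv m+\alpha$ or $\omega\equiv m+\beta$ modulo $p^h$.

\medskip
Suppose that this fails for infinitely many $i$. Put $m_0=\kappa+\lceil n/3\rceil$ and $J=m_0+N\le2N$. In the manner of \cite[\S3]{kedI}, consider the polynomial
\[
Q(s)=\prod_{m=-N}^{m_0-1}\frac{(s-m-\alpha)(s-m-\beta)}{(\omega-m-\alpha)(\omega-m-\beta)}.
\]
By the Cayley--Hamilton theorem on each $t^m\Lambda/t^{m+1}\Lambda$, the operator $Q(\theta)$ maps $t^{-N}\Lambda$ into $t^{m_0}\Lambda$.

A product of $J$ consecutive elements of $\Z_p$ has absolute value at most $|J!|$. If none of them is divisible by $p^h$, it has absolute value at least $p^{-h}|J!|$: the smallest factor is at least $p^{-h}$, and every other factor is at least as large as its difference from that one. Hence $|Q|\le p^{2h}$ on $\Z_p$. Expanding $Q$ in binomial polynomials and using \eqref{growth}, we get $|Q(\theta)|_\rho=O(Np^{2h})$.

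Write $Q(s)=1+Q_1(s)(s-\omega)$. The polynomial $Q_1$ has degree $<4N$ and coefficients of absolute value $p^{O(N)}$. So $|Q(\theta)w-w|_\rho\le p^{O(N)}\lam^{h^3/2}$, which is negligible.

Let $w^+\in t^{-N}\Lambda$ be obtained from $w=\sum l_j(w)s_j$ by deleting the terms of degree $<-N$ in the $l_j(w)$. At $\rho_1$ and $\rho_2$, the difference $w-w^+$ has norm $O((\rho_0/\rho_1)^N)$, so it is negligible. Therefore $v=Q(\theta)w^+$ lies in $t^{m_0}\Lambda$, and $v-w$ is negligible at $\rho_1$ and $\rho_2$. As $n=O(h)$, the estimate \eqref{wz} holds for $v$ too. Then \eqref{schwarz} gives $m_0\le\kappa+o(n)$, which is false. This proves the claim.

\medskip
Let $m$ and $m'$ be the integers obtained in cases (a) and (b). They belong to different members of the pair $\alpha,\beta$, since otherwise $\xi\equiv m'-m$, contrary to \eqref{far}. Adding the two congruences gives $m+m'\equiv\gamma$ modulo $p^h$. As $m+m'\in[-2N,2N]$, we get $m+m'=\gamma$ for large $i$. But $m+m'<-n/3$, which tends to $-\infty$. This is a contradiction.
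\end{proof}

Propositions \ref{curves}, \ref{nounip} and \ref{nolog} prove Theorem \ref{main3}(1).

\subsection{A projective variant}

\begin{proof}[Proof of Theorem \ref{main3}(2)]
Let $\ell_1,\ell_2,\dots$ be distinct primes other than $p$. Starting from $m_1=n_1=1$, put
\[
q_i=\ell_ip^{10n_i},\qquad m_{i+1}=m_i+q_i,\qquad n_{i+1}=n_i+p^{10m_{i+1}}.
\]
Then $m_i=o(n_i)$ and $n_i=o(m_{i+1})$. The $p$-adic limits $\eta=\lim m_i$ and $\xi=\lim n_i$ satisfy $|\eta-m_i|=p^{-10n_i}$ and $|\xi-n_i|=p^{-10m_{i+1}}$. Put $\lam=p^{-1}$, $\delta_i=p^{2n_i}$ and
\[
\nabla_0=d+\diag(0,1)\Bigl(\eta\frac{dx}x+\xi\frac{dt}t\Bigr),
\]
\[
g_i'=\begin{pmatrix}1&-x^{m_i}t^{n_i}\\0&\delta_i\end{pmatrix},\qquad
g_i''=\begin{pmatrix}1&0\\x^{-m_{i+1}}t^{-n_i}&1\end{pmatrix}.
\]
The product $g_i=g_i'g_i''$ has the form \eqref{g}, with
\[
a_i=1-x^{-q_i},\qquad b_i=-x^{m_i},\qquad a_i'=x^{-m_{i+1}},\qquad b_i'=1.
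\]
Define $B_i$ and $\nabla_i$ as before, now on the polyannulus $p^{-1}\le|x|,|t|\le p$. For large $i$ we have there
\begin{align*}
\|[\nabla_0,g_i']\|&\le p^{-8n_i},&\|g_i'^{-1}\|&\le p^{4n_i},&\|B_{i-1}^{\pm1}\|&\le p^{o(n_i)},\\
\|[\nabla_0,g_i'']\|&\le p^{-8m_{i+1}},&\|g_i''^{-1}\|&\le p^{2m_{i+1}},&\|(B_{i-1}g_i')^{\pm1}\|&\le p^{o(m_{i+1})}.
\end{align*}
Conjugating in two steps, we get $\|\nabla_i-\nabla_{i-1}\|\le p^{-n_i}$. So the $\nabla_i$ converge. As in \eqref{growth}, the limit satisfies $|x^mt^n\pa_x^{[m]}\pa_t^{[n]}|\le C(m+1)(n+1)$ at all Gauss points of the polyannulus. The same holds after inverting $x$ or $t$. So the limit is overconvergent along the whole boundary of $\Gm^2$ in $\Pj^1\times\Pj^1$. Let $\cE$ be its restriction to $X$.

Consider a boundary point $P$ of a transversal curve. If $x(P)=1$, the monodromy is trivial. Otherwise the reduction of $x^{q_i}-1$ has a zero at $P$ for at most one $i$. So for large $i$ the function $x^{q_i}-1$ has absolute value $\ge1$ everywhere on the annulus at $P$. Use the factorization $g_i=L_iU_i$ from the proof of Proposition \ref{curves}. The lower entry of $L_i$ is $\delta_ix^{-m_i}t^{-n_i}/(x^{q_i}-1)$, of norm at most $p^{-n_i+m_i}$, while $\|Q_{i-1}^{\pm1}\|\le p^{O(m_i)}$. Hence the $R_i$ converge again, and the connection becomes triangular. It satisfies the Robba condition, being a limit of conjugates of the pull-back of $\nabla_0$. By Remark \ref{rankone} it is $\Z_p$-unipotent. Thus condition (2) of Theorem \ref{main1} holds.

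Finally, on $|x|=1$, $\lam\le|t|\le1$, the estimates \eqref{B} and \eqref{error} hold with $h_i=10m_{i+1}+1$, and so does \eqref{far}. We have $|a_i|=|b_i|=1$. The zeros of $a_i$ include the primitive $\ell_i$-th roots of unity, which for large $i$ avoid any given finite set of residue classes. Together with the Robba condition, these are the only properties used in the proofs of Lemma \ref{noeigen} and Proposition \ref{nounip}. So the monodromy of $\cE$ along $t=0$ is not $\Z_p$-unipotent.
\end{proof}

\end{document}
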